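# Kostant's problem for Whittaker modules with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Kostant positive standard Whittaker modules over every complex reductive Lie algebra, with no integrality assumption. For simple Whittaker modules we show that the problem differs from the highest weight problem by exactly one explicit condition on a Kazhdan–Lusztig cell. Both results extend to Lie superalgebras. In particular, we classify the Kostant positive Verma modules over $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$ and $\mathfrak q(n)$.

## 1. Introduction

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex reductive Lie algebra, $U=U(\mathfrak g)$, and $Z$ the centre of $U$. Write $\Phi\supset\Phi^+$, $W$ and $\rho$ for the usual root data, $Q$ for the root lattice and $\Lambda$ for the group of integral weights. Dominance refers to the dot action. The letter $E$ always denotes a finite-dimensional weight $\mathfrak g$-module.

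For $\mathfrak g$-modules $M,N$, let $\mathcal L(M,N)$ be the sum of all finite-dimensional weight submodules of $\operatorname{Hom}_{\mathbb C}(M,N)$. Then
$$\operatorname{Hom}_{\mathfrak g}(E,\mathcal L(M,N))=\operatorname{Hom}_{\mathfrak g}(E\otimes M,N)=\operatorname{Hom}_{\mathfrak g}(M,E^*\otimes N).\tag{1}$$
Call $M$ *(Kostant) positive* if $U\to\mathcal L(M,M)$ is surjective. For a quasi-reductive Lie superalgebra $\tilde{\mathfrak g}$ with even part $\mathfrak g$, replace $U$ by $\tilde U=U(\tilde{\mathfrak g})$ in this definition.

Fix a character $\zeta$ of $\mathfrak n_+$. The set $\Pi_\zeta$ of simple roots on whose root spaces $\zeta$ is nonzero defines a Levi subalgebra $\mathfrak l$, with roots $\Phi_\zeta$ and Weyl group $W_\zeta$. A weight is *$\zeta$-antidominant* if it is antidominant for $\mathfrak l$. As in [Ch], $M(\lambda,\zeta)$ is the standard Whittaker module and $L(\lambda,\zeta)$ is its simple top. For $\zeta=0$ these are the modules $M(\lambda)$ and $L(\lambda)$ of category $\mathcal O$.

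### Previous results

Verma modules are positive (Joseph [Jo]). Miličić and Soergel [MS] proved that $M(\lambda,\zeta)$ is positive when $\lambda$ is dominant with stabilizer $W_\zeta$. The best results on Whittaker modules known to me are those of Chen [Ch].

* If $\lambda$ is $\zeta$-antidominant and **integral on $\Pi_\zeta$**, then $M(\lambda,\zeta)$ is positive, and $L(\lambda,\zeta)$ is positive if and only if $L(\lambda)$ is (Theorem A there).
* For nonsingular $\zeta$, positivity is equivalent to a homological condition on all projective functors (Theorem B). This settles $\mathfrak{sl}_2$ and gives negative examples in type A, extending one of Joseph.
* There are analogues for $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(2|2n)$ and $\mathfrak{pe}(n)$ (Theorem C).

Gorelik [Go1] proved that strongly typical Verma modules over basic classical superalgebras are positive, and Serganova [Se] proved the analogue for $\mathfrak{pe}(n)$. Mazorchuk and Miemietz [MM] proved the related fullness of projective functors at generic dominant Verma modules, including those of $\mathfrak q(n)$. Chen [Ch, §1.2.2] points out that the classification of positive Verma modules over basic classical and strange superalgebras is open in general.

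### New results

Let $\Phi_\lambda$ be the integral root system of $\lambda$, put $\Phi_\lambda^+=\Phi_\lambda\cap\Phi^+$, and let $W_\lambda=\{w\in W:w\lambda-\lambda\in Q\}$ be its Weyl group. Define
$$\Omega(\lambda,\zeta)=\{\omega\in W_\zeta:\ \omega\lambda-\lambda\in\Lambda,\ \omega\Phi_\lambda^+=\Phi_\lambda^+\}.$$
This group depends only on $\zeta$ and $\lambda+\Lambda$. It acts on $W_\lambda$ by diagram automorphisms.

Let $x_\lambda\in W_\lambda$ be the shortest element such that $x_\lambda^{-1}\cdot\lambda$ is antidominant. Let $\Omega^\circ(\lambda,\zeta)\subseteq\Omega(\lambda,\zeta)$ be the stabilizer of the Kazhdan–Lusztig right cell of $x_\lambda$.

**Theorem 1.** Let $\lambda$ be any $\zeta$-antidominant weight and $\Omega=\Omega(\lambda,\zeta)$.

(a) There are bimodule isomorphisms
$$\mathcal L(M(\lambda,\zeta),M(\lambda,\zeta))\cong\bigoplus_{\omega\in\Omega}\mathcal L(M(\lambda),M(\omega\cdot\lambda)),$$
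$$\mathcal L(L(\lambda,\zeta),L(\lambda,\zeta))\cong\bigoplus_{\omega\in\Omega^\circ(\lambda,\zeta)}\mathcal L(L(\lambda),L(\omega\cdot\lambda)),$$
and all the displayed summands are nonzero.

(b) $M(\lambda,\zeta)$ is positive if and only if $\Omega=1$. Equivalently, no $w\in W_\zeta$ satisfies $w\lambda-\lambda\in\Lambda\setminus Q$.

(c) $L(\lambda,\zeta)$ is positive if and only if $L(\lambda)$ is positive and $\Omega^\circ(\lambda,\zeta)=1$.

This covers all standard and simple Whittaker modules. Chen's integrality hypothesis forces $\Omega=1$, so his Theorem A is a special case. For nonsingular $\zeta$ we have $M(\lambda,\zeta)=L(\lambda,\zeta)$, so (b) replaces his Theorem B by an explicit classification.

Now let $\tilde{\mathcal O}$ be the category of $\tilde{\mathfrak g}$-supermodules that lie in $\mathcal O$ over $\mathfrak g$. Let $\Gamma$ be Backelin's functor for $\zeta$, recalled in §2. For the superalgebras in [Ch], the standard and simple Whittaker modules are the $\Gamma\tilde M(\lambda)$ and the nonzero $\Gamma\tilde L(\lambda)$ [Ch, §3.1.4].

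**Theorem 2.** Let $\tilde{\mathfrak g}$ be any quasi-reductive Lie superalgebra. Let $X\in\tilde{\mathcal O}$ be simple with $\Gamma X\ne0$, and let $L(\mu)$ be a simple $\mathfrak g$-submodule of $X$. Then $\Gamma X$ is positive if and only if $X$ is positive and $\Omega^\circ(\mu,\zeta)=1$.

For the superalgebras in Theorem 3, these $\Gamma X$ are exactly the simple Whittaker supermodules with character $\zeta$.

**Theorem 3.** For the following superalgebras, call $\lambda$ *good* if it satisfies the stated condition.

* For $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$, with any Borel subalgebra and its Weyl vector $\tilde\rho$: $(\lambda+\tilde\rho,\alpha)\neq0$ for all odd roots $\alpha$. That is, $\lambda$ is strongly typical.
* For $\mathfrak q(n)$: $\lambda_i+\lambda_j\ne0$ for all $i\ne j$, and the number of nonzero $\lambda_i$ is even.
* For $\mathfrak{pe}(n)$, with the Borel subalgebra of [Ch]: $(\lambda+\rho,\alpha)\ne1$ for all even roots $\alpha$.

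Then $\Gamma\tilde M(\lambda)$ is positive if and only if $\lambda$ is good and $\Omega(\lambda,\zeta)=1$. In particular, the Verma module $\tilde M(\lambda)$ is positive if and only if $\lambda$ is good.

For Verma modules, the new parts are necessity in type II and the classification for $\mathfrak q(n)$. We do not decide which simple highest weight modules are positive. That is the case $\zeta=0$ of the problem for simple modules, and it remains open; see [CM].

## 2. Preliminaries

We use standard facts on $\mathcal O$ and translation functors from [Hu], together with the following results. They hold for arbitrary, possibly non-integral, weights.

**(F1)** Verma modules are positive, and their annihilators are centrally generated [Jo, Cor. 6.4], [Ja, Kap. 7]. Let $\nu$ be dominant. Then $M(\nu)$ is projective and its quotients are positive [Ja, 6.9]. An ideal $I\supseteq\operatorname{Ann}M(\nu)$ with $IM(\nu)=M(\nu)$ equals $U$ [BG, Thm. 4.3].

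**(F2)** The category $\mathcal N(\zeta)$ of Whittaker modules with character $\zeta$ is a finite length category with simple objects $L(\mu,\zeta)$. Each of $M(\mu,\zeta)\cong M(\eta,\zeta)$ and $L(\mu,\zeta)\cong L(\eta,\zeta)$ is equivalent to $\eta\in W_\zeta\cdot\mu$ [MS].

**(F3)** For $X\in\mathcal O$, let $\Gamma X$ be the space of generalized $\zeta$-eigenvectors of $\mathfrak n_+$ in $\overline X=\prod_\mu X_\mu$. The functor $\Gamma:\mathcal O\to\mathcal N(\zeta)$ is exact, and $\Gamma M(\mu)\cong M(\mu,\zeta)$. The module $\Gamma L(\mu)$ is $L(\mu,\zeta)$ if $\mu$ is $\zeta$-antidominant, and is $0$ otherwise [Ba, Prop. 6.9].

**(F4)** For nonsingular $\zeta$, the functor $\operatorname{Wh}$ of $\zeta$-eigenvectors is exact on $\mathcal N(\zeta)$ and is one-dimensional on simple objects [Ko]. Hence it is faithful.

**(F5)** The projective cover $P$ of an antidominant simple module is injective, and $Z\to\operatorname{End}_{\mathfrak g}(P)$ is surjective (Soergel's Endomorphismensatz [So]).

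**(F6)** Write $\mu\preceq\eta$ if $L(\eta)$ is a subquotient of some $E\otimes L(\mu)$, and write $\sim$ for the associated equivalence relation. For $\nu$ regular antidominant and $x,y\in W_\nu$, we have $x\cdot\nu\preceq y\cdot\nu$ if and only if $x\le_Ry$. Here $\le_R$ is the Kazhdan–Lusztig right preorder, normalized so that $1$ is minimal. This is Vogan's theorem [Vo] combined with the Kazhdan–Lusztig theorem; see [Ja, Kap. 7, 14, 16].

Fix a coset $\lambda+\Lambda$ and put $\Omega=\Omega(\lambda,\zeta)$.

**Lemma 4.** The formula $\delta(\omega)=\omega\cdot\mu-\mu+Q$ defines an injective homomorphism $\delta:\Omega\to\Lambda/Q$, independent of $\mu\in\lambda+\Lambda$. Its image equals the image of $(W_\zeta\lambda-\lambda)\cap\Lambda$. If $\mu$ is $\zeta$-antidominant, then the $\zeta$-antidominant weights in $(W_\zeta\cdot\mu)\cap(\lambda+\Lambda)$ are exactly the $\omega\cdot\mu$ with $\omega\in\Omega$.

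*Proof.* The group $W$ acts trivially on $\Lambda/Q$. So the formula defines a homomorphism on $\hat W=\{w\in W_\zeta:w\lambda-\lambda\in\Lambda\}$, equal to $w\mapsto w\lambda-\lambda+Q$. Its kernel $\hat W\cap W_\lambda$ meets $\Omega$ trivially, since $W_\lambda$ acts freely on the positive systems of $\Phi_\lambda$.

Let $W'$ be the Weyl group of $\Phi_\lambda\cap\Phi_\zeta$. Each $w\in\hat W$ preserves $\Phi_\lambda$ and $\Phi_\zeta$. Hence $w=u\omega$, where $u\in W'$ and $\omega$ preserves $\Phi_\lambda^+\cap\Phi_\zeta$. Since $W_\zeta$ preserves $\Phi^+\setminus\Phi_\zeta$, we get $\omega\in\Omega$. Thus $\hat W=W'\Omega$, which gives the image of $\delta$.

Finally, $\Omega$ preserves $\zeta$-antidominance on $\lambda+\Lambda$, and each $W'$-dot-orbit there contains exactly one $\zeta$-antidominant weight. ∎

The next lemma is essentially known; compare [GJ] for (b). We include the argument because we need singular weights in different cosets of $Q$.

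**Lemma 5.** Let $\mu,\eta\in\lambda+\Lambda$ and $\omega\in\Omega$.

(a) $\mathcal L(M(\mu),M(\eta))\ne0$.

(b) $\mathcal L(L(\mu),L(\eta))\ne0$ if and only if $\mu\sim\eta$.

(c) $\Omega$ preserves $\preceq$ on $\lambda+\Lambda$. The conditions $\mu\preceq\omega\cdot\mu$, $\ \mu\sim\omega\cdot\mu$ and $\omega\in\Omega^\circ(\mu,\zeta)$ are equivalent.

*Proof.* (a) The socle $M(\eta^-)$ of $M(\eta)$ is a self-dual Verma module. So $\dim\operatorname{Hom}(E\otimes M(\mu),M(\eta^-))=\dim E_{\eta^--\mu}$, which is nonzero for suitable $E$.

(b) "Only if" follows from (1). Conversely, let $P$ be the projective cover of $L(\mu)$. For a weight $\kappa$, let $K_\kappa$ be the intersection of the kernels of all maps $P\to E\otimes L(\kappa)$, for all $E$. By projectivity, $\kappa\preceq\kappa'$ implies $K_\kappa\subseteq K_{\kappa'}$. So $\mu\sim\eta$ gives $K_\mu=K_\eta\neq P$.

By finite length, $P/K_\mu$ embeds in some $E\otimes L(\mu)$ and in some $E'\otimes L(\eta)$. A simple submodule of $P/K_\mu$ is then a quotient of the self-dual module $E\otimes L(\mu)$. This gives a nonzero map $E\otimes L(\mu)\to E'\otimes L(\eta)$, and (1) applies.

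(c) Choose a regular antidominant $\nu\in\lambda+\Lambda$. Translation sends $L(x_\mu\cdot\nu)$ to $L(\mu)$ [Hu, 7.9], so $\mu\sim x_\mu\cdot\nu$ by (b). By (F6), $\mu\preceq\eta$ is therefore equivalent to $x_\mu\le_Rx_\eta$. Now use that $x_{\omega\cdot\mu}=\omega x_\mu\omega^{-1}$ and that $\omega$ has finite order. ∎

## 3. The Backelin functor on a coset of the root lattice

Since $\mathfrak n_+$ acts nilpotently on $E$ and $E^*$, we have $\Gamma(E\otimes X)=E\otimes\Gamma X$ inside $E\otimes\overline X$. Extending maps to completions therefore gives bimodule maps
$$\Gamma:\mathcal L(X,Y)\to\mathcal L(\Gamma X,\Gamma Y),$$
compatible with composition.

Call $T\in\mathcal O$ *torsion* if $\Gamma T=0$. Call a module *torsion-free* if it has no nonzero torsion submodule, and *cotorsion-free* if it has no nonzero torsion quotient. Duality in $\mathcal O$ exchanges the last two properties. By (1), all three are preserved by $E\otimes-$, and
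$$\mathcal L(T,Y)=0=\mathcal L(X,T)\tag{2}$$
for $T$ torsion, $Y$ torsion-free and $X$ cotorsion-free.

Modules with a Verma flag are torsion-free, because their socles are antidominant. For $\zeta$-antidominant $\mu$, both $M(\mu)$ and $L(\mu)$ are torsion-free and cotorsion-free.

The key point is that $\Gamma$ is full on such modules if one stays in a single coset of $Q$. Under an integrality assumption this is known; see [Ch, §2.2] and the references there.

**Proposition 6.** Let $X,Y\in\mathcal O$ with $Y$ torsion-free. Then
$$\Gamma:\operatorname{Hom}_{\mathfrak g}(X,Y)\to\operatorname{Hom}_{\mathfrak g}(\Gamma X,\Gamma Y)$$
is injective. It is bijective if, in addition, $X$ is cotorsion-free and all weights of $X$ and $Y$ lie in one coset of $Q$.

*Proof.* If $\Gamma f=0$, then the image of $f$ is torsion, so $f=0$. For surjectivity, let $g:\Gamma X\to\Gamma Y$ be a homomorphism.

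*Step 1: $\zeta$ is nonsingular.* Distinct blocks in one coset of $Q$ have distinct central characters. So we may work in one block, with antidominant simple module $L$ and projective cover $P\to L$. Put $\mathbb V=\operatorname{Hom}(P,-)$.

Following Backelin, we identify $\mathbb V$ with $\operatorname{Wh}\Gamma$. Choose $p\in\operatorname{Wh}\Gamma P$ with nonzero image in $\operatorname{Wh}\Gamma L$. Then $f\mapsto\Gamma(f)p$ is a $Z$-linear transformation $\mathbb V\to\operatorname{Wh}\Gamma$ of exact functors. It is bijective on simple modules by (F3) and (F4), so it is an isomorphism.

Thus $\operatorname{Wh}(g):\mathbb VX\to\mathbb VY$ is $Z$-linear, and hence $\operatorname{End}(P)$-linear by (F5). Since $X$ is cotorsion-free, $X=P^{\oplus r}/K$ for some $r$ and $K$. The composite $\mathbb VP^{\oplus r}\to\mathbb VX\to\mathbb VY$ equals $\mathbb Vf$ for some $f:P^{\oplus r}\to Y$. The module $f(K)$ is killed by $\mathbb V$, so it is torsion and therefore zero. Hence $f$ descends to $X$, and $\Gamma f=g$ because $\operatorname{Wh}$ is faithful.

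*Step 2: $\zeta$ is arbitrary.* Let $\mathfrak z$ be the centre of $\mathfrak l$. Write $X=\bigoplus_\xi X[\xi]$ for the decomposition into $\mathfrak z$-weight spaces. Each $X[\xi]$ lies in category $\mathcal O$ for $\mathfrak l$. If $\Gamma_{\mathfrak l}$ denotes the nonsingular Backelin functor of $\mathfrak l$, then
$$\Gamma X=\bigoplus_\xi\Gamma_{\mathfrak l}X[\xi].\tag{3}$$
Indeed, $\Gamma X$ is locally $\mathfrak z$-finite by (F2), which gives $\subseteq$. The nilradical of $\mathfrak l+\mathfrak n_+$ acts locally nilpotently on $\bigoplus_\xi\overline{X[\xi]}$ and is killed by $\zeta$, which gives $\supseteq$.

Let $T[\xi]$ be the largest $\mathfrak l$-submodule of $Y[\xi]$ killed by $\Gamma_{\mathfrak l}$. This functor also kills $\mathfrak g\otimes T[\xi]$, so $\bigoplus_\xi T[\xi]$ is a $\mathfrak g$-submodule of $Y$. It is torsion by (3), hence zero. Thus each $Y[\xi]$ is torsion-free over $\mathfrak l$. By duality, each $X[\xi]$ is cotorsion-free over $\mathfrak l$.

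The weights of $X[\xi]$ and $Y[\xi]$ lie in one coset of $Q\cap\mathbb C\Phi_\zeta=\mathbb Z\Phi_\zeta$. By Step 1, $g=\bigoplus_\xi\Gamma_{\mathfrak l}(f_\xi)$ for $\mathfrak l$-maps $f_\xi:X[\xi]\to Y[\xi]$. Put $f=\bigoplus_\xi f_\xi$. The $\mathfrak l$-map
$$\mathfrak g\otimes X[\xi]\to Y,\qquad a\otimes v\mapsto af(v)-f(av),$$
lands in finitely many $Y[\xi']$. It is killed by $\Gamma_{\mathfrak l}$, since $g$ is $\mathfrak g$-linear. By the injectivity already proved, it vanishes. So $f$ is $\mathfrak g$-linear and $\Gamma f=g$. ∎

Now let $X,Y\in\mathcal O$ have weights in $\lambda+\Lambda$. Decompose $X=\bigoplus_cX_c$ and $Y=\bigoplus_{c'}Y_{c'}$ according to cosets of $Q$. For $d\in\Lambda/Q$, let $\mathcal L^d(X,Y)$ be the sum, over all $c$ and $c'$, of the weight spaces of $\mathcal L(\Gamma X_c,\Gamma Y_{c'})$ with weights in $c'-c+d$. This gives a bimodule decomposition, functorial in $X$ and $Y$:
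$$\mathcal L(\Gamma X,\Gamma Y)=\bigoplus_{d\in\Lambda/Q}\mathcal L^d(X,Y).$$

**Lemma 7.** Let $Y$ be torsion-free.

(a) $\Gamma$ embeds $\mathcal L(X,Y)$ in $\mathcal L^0(X,Y)$. The embedding is onto if $X$ is cotorsion-free.

(b) If $\mathcal L^d(X,Y)\neq0$, then $d=\delta(\omega)$ for some $\omega\in\Omega$. Moreover, $Y$ has a simple submodule $L(\eta)$ such that $L(\omega\cdot\eta)$ is a subquotient of some $E\otimes X$.

(c) For $\omega\in\Omega$ we have $\mathcal L^{\delta(\omega)}(X,M(\eta))\cong\mathcal L^0(X,M(\omega\cdot\eta))$. The same holds with $L$ in place of $M$ if $\eta$ is $\zeta$-antidominant.

*Proof.* (a) Apply Proposition 6 to $E\otimes X_c$ and $Y_{c'}$, where $E$ has weights in $c'-c$.

(b) There is a nonzero map $\Gamma(E\otimes X_c)\to\Gamma Y_{c'}$ such that $E\otimes X_c$ has weights in $c'+d$. Take a simple submodule of its image. By (F3), it is isomorphic to $\Gamma L(\eta)$ and to $\Gamma L(\eta')$, for composition factors $L(\eta)$ of $Y_{c'}$ and $L(\eta')$ of $E\otimes X_c$. Both weights are $\zeta$-antidominant. By Proposition 6, $L(\eta)$ embeds in $Y_{c'}$. By (F2) and Lemma 4, $\eta'=\omega\cdot\eta$ for some $\omega\in\Omega$, and so $d=\delta(\omega)$.

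(c) By (F2) and (F3), the two target modules have isomorphic images under $\Gamma$. Their cosets differ by $\delta(\omega)$. ∎

## 4. Lie algebras

**Proof of Theorem 1.** Apply Lemma 7 with $X=Y=M(\lambda)$, and then with $X=Y=L(\lambda)$. This gives both decompositions in (a), with sums over all of $\Omega$. Lemma 5 determines which summands are nonzero.

The map from $U$ lands in the summand $\omega=1$, where it is the natural map $U\to\mathcal L(X,X)$. So $\Gamma X$ is positive exactly when $X$ is positive and there is no other summand. Together with (F1) and Lemma 4, this proves (b) and (c). ∎

**Corollary 8.**

(a) For fixed $\zeta$, all $M(\lambda,\zeta)$ are positive if and only if $\Lambda\cap\mathbb C\Phi_\zeta=\mathbb Z\Phi_\zeta$. In that case both conclusions of Chen's Theorem A hold with no integrality hypothesis. This applies to every $\zeta$ in types $G_2$, $F_4$ and $E_8$.

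(b) For $\mathfrak{gl}_n$, the module $M(\lambda,\zeta)$ fails to be positive if and only if some nonzero $t\in\mathbb C/\mathbb Z$ has the following property: in each block of $\mathfrak l$, the multiset of residues $\lambda_i+\mathbb Z$ is invariant under adding $t$.

*Proof.* The criterion in Theorem 1(b) is invariant under the dot action of $W_\zeta$, so it applies to all $\lambda$.

(a) For $w\in W_\zeta$ we have $w\lambda-\lambda\in\mathbb C\Phi_\zeta$, which gives sufficiency. Conversely, let $\gamma\in(\Lambda\cap\mathbb C\Phi_\zeta)\setminus\mathbb Z\Phi_\zeta$; then $\gamma\notin Q$. For a Coxeter element $w$ of $W_\zeta$, the map $w-1$ is invertible on $\mathbb C\Phi_\zeta$. Take $\lambda=(w-1)^{-1}\gamma$.

(b) The vector $w\lambda-\lambda$ has coordinate sum zero. So it lies in $\Lambda\setminus Q$ exactly when its coordinates have a common nonzero residue modulo $\mathbb Z$. ∎

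**Example.** Take $\mathfrak{gl}_4$ with $\Pi_\zeta=\{\alpha_1,\alpha_3\}$, and let $\lambda+\rho$ be $(1,\frac12,0,\frac12)$ or $(1,\frac32,0,\frac12)$. In both cases $\Omega=\{1,(12)(34)\}$, so $M(\lambda,\zeta)$ is not positive. In both cases $L(\lambda)$ is positive by (F1). In the first case $x_\lambda=(13)$ and $L(\lambda,\zeta)$ is positive. In the second $x_\lambda=(13)(24)$ and $L(\lambda,\zeta)$ is not.

## 5. Simple supermodules

Let $X\in\tilde{\mathcal O}$ be torsion-free with weights in $\lambda+\Lambda$. The action of $\tilde U$ on $\Gamma X$ is the composite $\tilde U\to\mathcal L(X,X)\hookrightarrow\mathcal L^0(X,X)$. Lemma 7(a) therefore gives
$$\Gamma X\text{ positive}\ \Longrightarrow\ X\text{ positive and }\mathcal L^d(X,X)=0\text{ for all }d\ne0.\tag{4}$$
The converse holds if $X$ is also cotorsion-free.

**Proof of Theorem 2.** Any simple $\mathfrak g$-submodule $L(\eta)$ of $X$ has a copy in $X_{\bar0}$ or $X_{\bar1}$, and this copy generates $X$. So there is a $\mathfrak g$-surjection
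$$\textstyle\bigwedge\tilde{\mathfrak g}_{\bar1}\otimes L(\eta)\to X.\tag{5}$$
Since $\Gamma X\neq0$, we get $\Gamma L(\eta)\ne0$. Hence $X$ is torsion-free, and by (5) it is cotorsion-free. Applying (5) to both $\eta$ and $\mu$ shows that $\eta\sim\mu$.

Suppose $\mathcal L^d(X,X)\ne0$. By Lemma 7(b) and (5), $d=\delta(\omega)$ with $\eta\preceq\omega\cdot\eta$ for some such $\eta$. By Lemma 5(c), $\omega\in\Omega^\circ(\mu,\zeta)$.

Conversely, let $\omega\in\Omega^\circ(\mu,\zeta)$, and let $L(\kappa)$ be a simple $\mathfrak g$-quotient of $X$. By (5) and Lemma 5, $\kappa\sim\mu\sim\omega\cdot\mu$. Hence
$$\mathcal L^{\delta(\omega)}(X,X)\supseteq\mathcal L^{\delta(\omega)}(L(\kappa),L(\mu))\cong\mathcal L(L(\kappa),L(\omega\cdot\mu))\ne0.$$
The criterion now follows from (4) and its converse.

For each superalgebra in Theorem 3, there is a weight $\gamma$ such that the weights of $\tilde{\mathfrak g}_{\bar1}$ lie in $\pm\gamma+Q$, and either $2\gamma\in Q$ or $\gamma$ is nonzero on the centre of $\mathfrak g$. So the centre of $\mathfrak g$ separates the cosets of $Q$ that occur in a fixed parity component $X_{\bar i}$.

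A nonzero subsupermodule of $\Gamma X$ therefore contains a simple $\mathfrak g$-submodule of some $\Gamma((X_{\bar i})_c)$. By Proposition 6, this submodule is $\Gamma L$ for a simple $L\subseteq X_{\bar i}$. It generates $\Gamma X$ by (5). Thus $\Gamma X$ is simple.

Finally, every simple Whittaker supermodule with character $\zeta$ is a quotient of $\tilde U\otimes_U\Gamma L=\Gamma(\tilde U\otimes_UL)$ for some simple $L\in\mathcal O$. By exactness it has the form $\Gamma X$. ∎

## 6. Verma supermodules

Let $\tilde{\mathfrak g}=\tilde{\mathfrak n}_-\oplus\tilde{\mathfrak h}\oplus\tilde{\mathfrak n}_+$ be as in Theorem 3. In this section we prove that $\tilde M(\lambda)$ is positive if and only if $\lambda$ is good. For $\mathfrak{pe}(n)$ this is [Ch, Theorem C(2)(c)] with $\zeta=0$.

Homomorphisms are $\tilde U$-linear maps and need not preserve parity. We write $\phi$ for the action map and $\sigma$ for the parity operator. Since $\sigma$ commutes with $\mathfrak g$, it lies in $\mathcal L(X,X)$ for every supermodule $X$.

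For a finite-dimensional $\tilde{\mathfrak h}$-supermodule $C$ of $\mathfrak h$-weight $\lambda$, let $\tilde M(C)$ be the module induced from $\tilde{\mathfrak h}\oplus\tilde{\mathfrak n}_+$. Then $\tilde M(\lambda)=\tilde M(C_\lambda)$ with $C_\lambda$ simple. Except for $\mathfrak q(n)$, we have $\dim C_\lambda=1$.

Define the *rank* $\operatorname{rk}X$ of $X\in\mathcal O$ as the number of its composition factors with antidominant highest weight. Rank zero means torsion for a nonsingular character. Each Verma $\mathfrak g$-module has rank one, and nonzero submodules of a module with a Verma flag have positive rank. The module $\tilde M(C)$ has a Verma flag over $\mathfrak g$ of length $2^N\dim C$, where $N=\dim(\tilde{\mathfrak n}_-)_{\bar1}$.

### 6.1. Two general lemmas

**Lemma 9.** Suppose that $X=\tilde M(\lambda)$ is positive. Then $\operatorname{rk}(X/Y)=0$ for every nonzero $\tilde U$-submodule $Y$. Consequently, $X$ has a unique simple submodule, and every nonzero homomorphism $\tilde M(C)\to X$ with $\dim C=\dim C_\lambda$ is injective.

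*Proof.* Let $y_1,\dots,y_N$ be a basis of root vectors of $(\tilde{\mathfrak n}_-)_{\bar1}$, and write $y_I$ for their ordered products. Let $F_k\subseteq\tilde U$ be spanned by the products with at most $k$ odd factors. By the PBW theorem,
$$F_kC_\lambda=\bigoplus_{|I|\le k}y_IU(\mathfrak n_-)C_\lambda.$$
These spaces are $\mathfrak g$-submodules. The quotient $X/F_{N-1}C_\lambda$ is a direct sum of copies of one Verma module $M(\lambda')$, with $\lambda'\in\lambda+\Lambda$.

Write a nonzero $m\in Y$ as $\sum_Iy_Im_I$ with $m_I\in U(\mathfrak n_-)C_\lambda$. Choose $I$ of maximal size with $m_I\ne0$, and let $J$ be its complement. Then $y_Jm\equiv\pm y_1\cdots y_Nm_I\not\equiv0$ modulo $F_{N-1}C_\lambda$. So some $\mathfrak g$-surjection $\pi:X\to M(\lambda')$ satisfies $\pi(Y)\neq0$.

Identify $M(\lambda)$ with $Uv\subseteq X$, for a nonzero homogeneous $v\in C_\lambda$. By Lemma 5(a) there is a nonzero map $M(\lambda')\to E\otimes M(\lambda)$. Its image has positive rank, so it is injective. Hence some $\varphi\in\mathcal L(M(\lambda'),M(\lambda))$ is nonzero on $\pi(Y)$.

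By positivity, $\varphi\pi\in\mathcal L(X,X)$ preserves $Y$. Thus $Y\cap M(\lambda)\neq0$. Now $X/Y$ is a quotient of $\bigwedge\tilde{\mathfrak g}_{\bar1}\otimes\big(M(\lambda)/(Y\cap M(\lambda))\big)$, which has rank zero. Both consequences follow by comparing ranks. ∎

**Lemma 10.** Let $\alpha$ be a positive root of $\tilde{\mathfrak g}$. Let $C(t)$, for $t\in\mathbb C$, be $\tilde{\mathfrak h}$-supermodule structures of weight $\lambda+t\alpha$ on one superspace, polynomial in $t$, with $C(0)=C_\lambda$. Put $X(t)=\tilde M(C(t))$. If $\operatorname{Hom}(X(t-1),X(t))\neq0$ for infinitely many $t$, then $\tilde M(\lambda)$ is not positive.

*Proof.* These homomorphisms are the solutions of a finite homogeneous linear system whose coefficients are polynomial in $t$. The system therefore has a nonzero solution over $\mathbb C(t)$. Rescaling gives a polynomial solution $f(t)$ with $f(0)\neq0$.

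Suppose $X(0)$ is positive. Then $f(0)$ is injective by Lemma 9. On each weight space, $f(t)$ is then injective for all but finitely many $t$. So $f(t)$ is injective outside a countable set. Choose $t$ such that $f(t-k)$ is injective for all integers $k\geq0$. Then $X(t)\supsetneq X(t-1)\supsetneq\cdots$, which contradicts finite length. ∎

### 6.2. The basic classical case

If $\lambda$ is good, then $\tilde M(\lambda)$ is positive by [Go1, Prop. 9.4].

For the converse we use a standard consequence of Kac's formula for the Shapovalov determinant ([Go2], [Mu, Ch. 9–10]). Let $\alpha$ be a positive odd root. Let $m=1$ if $\alpha$ is isotropic, and let $m$ be any positive odd integer otherwise. Then
$$2(\eta+\tilde\rho,\alpha)=m(\alpha,\alpha)\ \Longrightarrow\ \operatorname{Hom}(\tilde M(\eta-m\alpha),\tilde M(\eta))\ne0.\tag{6}$$

Suppose $(\lambda+\tilde\rho,\alpha)=0$. If $\alpha$ is isotropic, then (6) applies to every $\eta=\lambda+t\alpha$. So $\tilde M(\lambda)$ is not positive, by Lemma 10.

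Now let $\alpha$ be non-isotropic, and suppose that $\tilde M(\lambda)$ is positive. Take all highest weight vectors to be even. By complete reducibility, $\sigma=\phi(u)$ for an even $u\in\tilde U$ that commutes with $\mathfrak g$.

Let $p(\eta)$ be the supertrace of $u$ on the $2^N$-dimensional space $\tilde M(\eta)/\mathfrak n_-\tilde M(\eta)$. Then $p$ is a polynomial and $p(\lambda)=2^N$. Let $\tilde M(\eta)_{\bar i,a}$ be the generalized $a$-eigenspace of $u$ in parity $\bar i$. It is a $\mathfrak g$-direct summand, so it has a Verma flag. Hence
$$p(\eta)=\sum_aa\,\big(\operatorname{rk}\tilde M(\eta)_{\bar0,a}-\operatorname{rk}\tilde M(\eta)_{\bar1,a}\big).$$

Put $s(\eta)=s_\alpha(\eta+\tilde\rho)-\tilde\rho$. Let $\eta$ be good and satisfy the equation in (6) for some odd $m>0$. Then (6) gives a nonzero odd map $\tilde M(s(\eta))\to\tilde M(\eta)$, which is injective by Lemma 9. Both modules have rank $2^N$, so
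$$\operatorname{rk}\tilde M(s(\eta))_{\bar i,a}=\operatorname{rk}\tilde M(\eta)_{\bar i+\bar1,a}$$
for all $\bar i$ and $a$. Thus $p(s(\eta))=-p(\eta)$.

Such $\eta$ are dense in infinitely many parallel hyperplanes, so this identity holds on all of $\mathfrak h^*$. Since $s(\lambda)=\lambda$, we get $p(\lambda)=0$, a contradiction.

### 6.3. The queer case: necessity

Here $\mathfrak g=\mathfrak{gl}_n$, and $\tilde{\mathfrak g}_{\bar1}$ is a second copy of $\mathfrak{gl}_n$. The odd diagonal matrix units $\bar H_i$ act on $C_\lambda$ through the Clifford algebra $\mathrm{Cl}_\lambda$, in which they anticommute and satisfy $\bar H_i^2=\lambda_i$. Let $k(\lambda)$ be the number of nonzero $\lambda_i$, and let $\bar H$ be the product of the corresponding $\bar H_i$.

If $k(\lambda)$ is odd, then $\bar H$ is an odd automorphism of $C_\lambda$ commuting with $\mathrm{Cl}_\lambda$. It induces automorphisms of $\tilde M(\lambda)$ and $\tilde L(\lambda)$ that commute with $\tilde U$ but not with $\sigma$. So $\sigma\notin\phi(\tilde U)$ for both modules.

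If $k(\lambda)$ is even, then $C_\lambda$ is the unique simple ungraded $\mathrm{Cl}_\lambda$-module, and $\bar H$ acts on it as a nonzero multiple of $\sigma$. Hence $\tilde L(\lambda)$ is the unique simple ungraded module of highest weight $\lambda$.

Transposition in both copies of $\mathfrak{gl}_n$ defines an anti-involution $\tau$ of the associative algebra $\tilde U$. It fixes $Z$ pointwise. For even $k(\lambda)$, uniqueness shows that $\tilde L(\lambda)$ is isomorphic to its $\tau$-twisted restricted dual. Taking adjoints gives an anti-automorphism $*$ of $\mathcal L(\tilde L(\lambda),\tilde L(\lambda))$ such that
$$\phi(u)^*=\phi(\tau u),\qquad\sigma^*=(-1)^{k(\lambda)/2}\sigma.\tag{7}$$
For the second formula, note that $\sigma^*\sigma$ commutes with $\tilde U$ and so is a scalar. On the highest weight space this scalar is computed from $\tau(\bar H)=(-1)^{k(\lambda)/2}\bar H$.

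Suppose now that $\lambda_i+\lambda_j=0$ with $i<j$, and put $\alpha=\varepsilon_i-\varepsilon_j$. For any such weight, Penkov and Serganova [PS, Prop. 2.1] proved that
$$\operatorname{Hom}(\tilde M(\lambda-\alpha),\tilde M(\lambda))\ne0.\tag{8}$$

*Case $\lambda_i\ne0$.* The operators $\bar H_i\pm\bar H_j$ on $C_\lambda$ have square zero and anticommutator $4\lambda_i$. Multiplying the operator $\bar H_i-\bar H_j$ by $1+t/\lambda_i$ gives a polynomial family $C(t)$ of weight $\lambda+t\alpha$. It is simple for $t\ne-\lambda_i$. By (8) and Lemma 10, $\tilde M(\lambda)$ is not positive.

*Case $\lambda_i=\lambda_j=0$.* Suppose $X=\tilde M(\lambda)$ is positive, with $\sigma=\phi(u)$. Then $u$ acts as the parity operator on every composition factor $\tilde L(\mu)$, so every such $k(\mu)$ is even.

Let $S$ be the simple submodule of $X$. By (7), $\tau(u)-\epsilon u$ kills $S$ for a sign $\epsilon$. By Lemma 9 and (2), $\mathcal L(X/S,X)=0$, so this element kills $X$. By (7) again, $(-1)^{k(\mu)/2}=\epsilon$ for all composition factors $\tilde L(\mu)$. But both $\lambda$ and $\lambda-\alpha$ occur, by (8), and $k(\lambda-\alpha)=k(\lambda)+2$. This is a contradiction.

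### 6.4. The queer case: sufficiency

Let $\lambda$ be good. By Sergeev's description of the central characters [CW, §2.3], $\tilde M(\mu)$ and $\tilde M(\lambda)$ have the same central character exactly when $\mu\in W\lambda$.

We prove that $\tilde M(\mu)$ is positive for all $\mu\in W_\lambda\lambda$ at once. So we may assume that $\lambda$ is maximal in this orbit. Then $\lambda-\rho$ is dominant, and $\lambda$ is dominant and regular. Put
$$X=\tilde M(\lambda),\qquad B=\mathcal L(X,X),\qquad A=\phi(\tilde U)\subseteq B,\qquad r=\dim C_\lambda.$$

**Step 1: the structure of $B$.** Consider ungraded $\tilde U$-modules that lie in $\mathcal O$ over $\mathfrak g$. Those with the generalized central character of $X$ have no weights above $\lambda$. On them, $\tilde M(\mathrm{Cl}_\lambda)$ represents the exact functor of taking the $\lambda$-weight space. So $\tilde M(\mathrm{Cl}_\lambda)$ is projective. It is also projective in $\mathcal O$, because restriction has an exact right adjoint.

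The algebra $\mathrm{Cl}_\lambda$ is self-injective, so $C_\lambda$ has a coresolution by free modules of finite rank. Inducing it shows that $X$ is a syzygy of every order in $\mathcal O$. Since $\mathcal O$ has finite global dimension, $X$ is projective in $\mathcal O$.

Put $D=L(\rho)^{\oplus r}$. Since $\operatorname{ch}L(\rho)=e^\rho\prod_{\beta>0}(1+e^{-\beta})$, we have
$$\operatorname{ch}\tilde M(\mu)=\operatorname{ch}(D\otimes M(\mu-\rho))\qquad(\mu\in W\lambda).$$
Projective modules are determined by their characters, so $X\cong D\otimes M(\lambda-\rho)$ over $\mathfrak g$. By (F1),
$$B=\operatorname{End}_{\mathbb C}(D)\otimes\big(U/\operatorname{Ann}M(\lambda-\rho)\big).\tag{9}$$

For $\mu\in W_\lambda\lambda$, the space $X^\mu=D\otimes M(\mu-\rho)\subseteq X$ is a $B$-submodule. By (F1), restriction $B\to\mathcal L(X^\mu,X^\mu)$ is bijective. For the minimal $\mu$, the module $\tilde M(\mu)$ is simple by central characters. The $\tilde U$-module $X^\mu$ has the same character, so it is $\tilde L(\mu)$. Hence $B$ carries the anti-automorphism $*$ of (7), and $A^*=A$.

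**Step 2: on $Y=UC_\lambda\cong M(\lambda)^{\oplus r}$, every element of $B$ agrees with an element of $A$.** The map $\mathrm{Cl}_\lambda\to\operatorname{End}(C_\lambda)$ is onto. So a basis of $C_\lambda$, viewed as one vector of $X^{\oplus r}$, generates $X^{\oplus r}$. This gives a surjection $\tilde U\otimes_UM(\lambda)\to X^{\oplus r}$. Consider
$$\tilde U\to\mathcal L\big(M(\lambda),\tilde U\otimes_UM(\lambda)\big)\to\mathcal L(M(\lambda),X^{\oplus r})=\mathcal L(Y,X).$$
The middle term is $\bigwedge\tilde{\mathfrak g}_{\bar1}\otimes\mathcal L(M(\lambda),M(\lambda))$, so the first map is onto by (F1). The second is onto because $M(\lambda)$ is projective.

**Step 3: some $z\in Z$ satisfies $zX\subseteq Y$ and $\tilde UzX=X$.** Let $\theta$ be the translation functor from $\lambda-\rho$ to $\lambda$, and let $\theta'$ be its biadjoint. Put $P=\theta M(\lambda-\rho)$. The summand of $X$ with the generalized $Z$-character of $M(\lambda)$ is $P^{\oplus r}$. Under this identification, $Y$ is the sum of the submodules $M(\lambda)\subseteq P$.

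The functor $\theta'$ sends simple modules to simple modules or zero, and each simple module of its target block arises exactly once. By adjunction, the projective module $P$ therefore has a simple top $L'$ and a simple socle. The socle is antidominant, so $P$ embeds in the antidominant projective-injective module. By (F5), every endomorphism of $P$ comes from $Z$.

Also $\operatorname{Hom}(P,M(\lambda))=\operatorname{End}M(\lambda-\rho)\neq0$. By the Chinese remainder theorem, we may choose $z\in Z$ that acts on $P$ as a nonzero map $P\to M(\lambda)\subseteq P$ and kills the other $Z$-components of $X$. Then $zX\subseteq Y$, and $L'$ is a composition factor of $zX$.

For $\mu\in W_\lambda\lambda$ with $\mu\neq\lambda$, we have
$$[\tilde M(\mu):L']=r\dim\operatorname{Hom}(P,\theta M(\mu-\rho))=r\,[\theta'\theta M(\mu-\rho):L(\lambda-\rho)]=0,$$
because $\operatorname{ch}\theta'\theta M(\mu-\rho)$ is a multiple of $\operatorname{ch}M(\mu-\rho)$ [Hu, 7.12]. Every $\tilde U$-composition factor of the unique maximal submodule of $X$ is a quotient of such an $\tilde M(\mu)$. So this submodule does not contain $zX$.

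**Step 4: $A=B$.** Put $a=\phi(z)$. Steps 2 and 3 give $Ba\subseteq A$. Since $a^*=a$, we also have $aB\subseteq A$. So the two-sided ideal $J=BaAaB$ of $B$ is contained in $A$. Since $AaX=X$, we have $JX=X$. By (9) and the last statement of (F1), $J=B$. Hence $A=B$.

It follows that every $X^\mu$ is positive. By (9), its $\tilde U$-submodules are the spaces $D\otimes M'$ for submodules $M'\subseteq M(\mu-\rho)$. So $X^\mu$ is generated by its highest weight space. That space has dimension $r$ and is therefore $C_\mu$. Comparing characters gives $X^\mu\cong\tilde M(\mu)$, so $\tilde M(\mu)$ is positive.

## 7. Proof of Theorem 3

Put $X=\tilde M(\lambda)$ and $\Omega=\Omega(\lambda,\zeta)$.

**Necessity.** Suppose $\Gamma X$ is positive. By (4), $X$ is positive, so $\lambda$ is good by §6. Over $\mathfrak g$, the module $X$ has a Verma submodule $M(\lambda)$ and a Verma quotient $M(\lambda')$. For every $\omega\in\Omega$, Lemmas 5(a) and 7 give
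$$\mathcal L^{\delta(\omega)}(X,X)\supseteq\mathcal L^{\delta(\omega)}(M(\lambda'),M(\lambda))\cong\mathcal L^0(M(\lambda'),M(\omega\cdot\lambda))\neq0.$$
By (4) and Lemma 4, $\Omega=1$.

**Sufficiency.** Suppose $\lambda$ is good and $\Omega=1$. Then $X$ is positive by §6. Let $S=\tilde L(\mu)$ be its unique simple submodule. We first check that $\mu$ is good and that $\dim C_\mu=\dim C_\lambda$.

* In the basic classical case, $\mu+\tilde\rho\in W(\lambda+\tilde\rho)$, by Kac's description of typical central characters (see [Go1, §2]).
* For $\mathfrak q(n)$, we have $\mu\in W\lambda$.
* For $\mathfrak{pe}(n)$, Lemma 9 shows that $S$ contains the socle $M(\lambda^-)$ of the $\mathfrak g$-submodule $M(\lambda)\subseteq X$. This socle is killed by the odd part of $\tilde{\mathfrak n}_+$. Hence $\mu=\lambda^-\in W\cdot\lambda$.

By Lemma 9, the map $\tilde M(\mu)\to S$ is bijective. So $S$ is positive by §6.

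Let $X'$ be the smallest $\mathfrak g$-submodule of $X$ with $\Gamma(X/X')=0$. It is nonzero, torsion-free and cotorsion-free, and $\Gamma X'=\Gamma X$. By (2) it is stable under $\mathcal L(X,X)$. So it is a subsupermodule, and it contains $S$.

The quotient $X'/S$ has rank zero. The module $S$ has positive rank, so it is cotorsion-free for a nonsingular character, by the first paragraph of the proof of Theorem 2. Applying (2) for that character gives
$$\mathcal L(S,X'/S)=0=\mathcal L(X'/S,X').$$
Thus restriction defines an injection $\mathcal L(X',X')\to\mathcal L(S,S)$. Since $\tilde U$ maps onto $\mathcal L(S,S)$, the module $X'$ is positive.

Finally, $\Omega=1$ gives $\mathcal L^d(X',X')=0$ for all $d\neq0$, by Lemma 7(b). By the converse of (4), $\Gamma X'=\Gamma X$ is positive. ∎

## References

[Ba] E. Backelin, *Representation of the category $\mathcal O$ in Whittaker categories*, Internat. Math. Res. Notices 1997, 153–172.

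[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[Ch] C.-W. Chen, *Kostant's problem for Whittaker modules*, arXiv:2309.06756.

[CM] S. Creedon, V. Mazorchuk, *Kostant cuspidal permutations*, arXiv:2601.09824.

[CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, AMS, 2012.

[GJ] O. Gabber, A. Joseph, *On the Bernstein–Gelfand–Gelfand resolution and the Duflo sum formula*, Compositio Math. 43 (1981).

[Go1] M. Gorelik, *Annihilation theorem and separation theorem for basic classical Lie superalgebras*, J. Amer. Math. Soc. 15 (2002).

[Go2] M. Gorelik, *The Kac construction of the centre of $U(\mathfrak g)$ for Lie superalgebras*, J. Nonlinear Math. Phys. 11 (2004).

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.

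[Ja] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[Jo] A. Joseph, *Kostant's problem, Goldie rank and the Gelfand–Kirillov conjecture*, Invent. Math. 56 (1980).

[Ko] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).

[MM] V. Mazorchuk, V. Miemietz, *Serre functors for Lie algebras and superalgebras*, Ann. Inst. Fourier 62 (2012).

[MS] D. Miličić, W. Soergel, *The composition series of modules induced from Whittaker modules*, Comment. Math. Helv. 72 (1997).

[Mu] I. M. Musson, *Lie Superalgebras and Enveloping Algebras*, AMS, 2012.

[PS] I. Penkov, V. Serganova, *Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$*, J. Math. Sci. 84 (1997).

[Se] V. Serganova, *On representations of the Lie superalgebra $p(n)$*, J. Algebra 258 (2002).

[So] W. Soergel, *Kategorie $\mathcal O$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990).

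[Vo] D. Vogan, *Ordering of the primitive spectrum of a semisimple Lie algebra*, Math. Ann. 248 (1980).
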